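# TeV Scale Leptogenesis in the $B-L$ Inverse Seesaw Model with Standard Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-one neutrino Yukawa couplings of the TeV scale $B-L$ model with inverse seesaw are usually taken to exclude thermal leptogenesis, unless the cosmology is modified or different pseudo-Dirac pairs are degenerate. We show that neither is needed if the lightest pair is weakly coupled. An off-diagonal Majorana mass then turns the large coupling of a heavier pair into a source of CP violation. We derive and solve the density matrix equations, including the decoherence caused by $Z'$ scattering, and consider two scenarios. In the first, pairs at 1.3, 3 and 5 TeV, a unit Yukawa coupling and a 6 TeV $Z'$ give the observed baryon asymmetry, independently of the initial conditions. We also obtain an optimal lower bound on the $B-L$ breaking scale. In the second, the $Z'$ is decoupled, and a ratio of about six between two Majorana masses is enough.

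## I. Introduction

Neutrino oscillations require new physics beyond the Standard Model (SM). Gauging $B-L$ is an economical possibility, because anomaly cancellation then calls for three right-handed neutrinos. In the Inverse Seesaw (ISS) [1,2] these combine with three further singlets into pseudo-Dirac pairs. Small Majorana masses keep the active neutrinos light, so the pairs can have TeV masses and Yukawa couplings of order one.

A second problem for the SM is the Baryon Asymmetry of the Universe (BAU). Its ratio to the entropy density is [3]
$$Y_B\simeq 8.7\times10^{-11}. \tag{1}$$
One would like the same heavy neutrinos to explain this number through leptogenesis [4].

Abdallah, Delepine and Khalil [5] observed that the large couplings keep the heavy neutrinos too close to equilibrium. They proposed either a braneworld with a five-dimensional Planck mass near 100 TeV, or production in inflaton decays. Later work found that the ISS fails in standard cosmology with the Dirac phase alone [6] or with anarchic parameters [7], partly because the asymmetries of the two members of a pair nearly cancel. The remedies studied include a linear seesaw term with small couplings [6,7], faster expansion [8], degeneracy between different pairs [7–10] and flavor symmetries [9,11]. The recent analysis of the present model in Ref. [12] again rejects the thermal mechanism, and uses scalar decays tuned to one part in $10^5$. An earlier positive result for a strongly coupled pair [13] used a resonance regulator that nearly vanishes within a pair. The equations below need no regulator and do not support that regime.

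Here we show that thermal leptogenesis works in the pure ISS, with standard cosmology, well separated pairs, a TeV scale $Z'$ and a Yukawa coupling of order one. The lightest pair must have a small coupling, and we show that this cannot be avoided for the pair that generates the asymmetry. The large couplings of the other pairs are harmless, because they conserve lepton number.

The closest earlier work is Ref. [14], which also uses a weakly coupled lightest pair. It has no $Z'$, and it inserts by hand a 20% difference between the couplings of the two mass eigenstates, which its diagonal Majorana matrix would not generate. Several of our ingredients are known. The mixing between pairs appears in Refs. [7,13], and the suppression of washout by approximate lepton number in Ref. [15]. Weakly and strongly coupled neutrinos were combined, at nearly degenerate masses, in Ref. [16]. Decoherence by vector interactions was studied for dark matter [17] and for baryogenesis from gauginos [18], and $Z'$ annihilation in type I leptogenesis in Ref. [19]. To our knowledge, the solution (13), the bound (17) and the two working scenarios are new.

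In section II we set up the model and solve its kinetic equations. Section III treats a TeV scale $Z'$ and section IV a decoupled one. Section V contains the conclusions.

## II. $B-L$ with Inverse Seesaw and Pseudo-Dirac Kinetics

Let a scalar $\chi$ of unit charge break $U(1)_{B-L}$, with $\langle\chi\rangle=v'/\sqrt2$ and $M_{Z'}=g_{BL}v'$. In the basis of diagonal Dirac masses,
$$-{\cal L}=y_{\alpha k}\,\bar\ell_\alpha\tilde\phi N_k+M_k\,\overline{N^c_k}S_k+\tfrac12\mu_{jk}\,\overline{S^c_j}S_k+{\rm h.c.} \tag{2}$$
Here $N_k$ and $S_k$ are right-handed, $k=1,2,3$, and $y_k$ will denote the $k$th column of $y$. We choose phases so that $\mu_{11}>0$. We assume that $M_{Z'}$ and the mass of $\chi$ lie well above $2M_1$, and neglect kinetic and scalar mixing.

The lightest pair is $\Psi=N_1+S_1^c$. Let $q$ be its vector charge, and $Q$ the sum of the squared $B-L$ charges of the light Weyl fermions. The $Z'$ rates depend on the scale
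$$\Lambda=v'/(q^2Q)^{1/4}.$$
We treat two charge assignments.

- **Model A** is that of Refs. [2,5]. The $S_k$ have charge 2, and three light spectator fermions have charge $-2$. Then $q=-3/2$, $Q=25$ and $v'=2.74\,\Lambda$.
- **Model B** has neutral $S_k$ and no spectators. Then $q=-1/2$, $Q=13$ and $v'=1.34\,\Lambda$.

The spectators of model A are stable thermal relics. Their excessive abundance is a separate problem of that model, which we do not address. Model B is free of it.

To remove $\mu_{1k}$, for $k=2,3$, we make the infinitesimal rotation
$$N_k\to N_k+aS_1,\quad S_1\to S_1-a^*N_k,\quad N_1\to N_1+bS_k,\quad S_k\to S_k-b^*N_1 .$$
The $S_1S_k$ and $N_1N_k$ mass terms vanish when $M_ka+M_1b+\mu_{1k}=0$ and $M_1a+M_kb=0$. The lightest pair then couples to $\bar\ell\tilde\phi$ through $hN_1+h'S_1$, with
$$h=y_1,\qquad h'=-\sum_{k=2,3}\frac{M_k\,\mu_{1k}}{M_k^2-M_1^2}\,y_k . \tag{3}$$
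Thus $h'$ violates lepton number and is proportional to the large couplings. The splitting of the pair is $\mu_{11}$.

The amplitudes for $(\Psi,\bar\Psi)\to\ell\phi$ are proportional to $(h,h')$, and those into $\bar\ell\bar\phi$ to $(h'^*,h^*)$. The corresponding decay matrices are
$$\Gamma_+=\begin{pmatrix}\gamma&\kappa\\ \kappa^*&\gamma'\end{pmatrix},\quad
\Gamma_-=\begin{pmatrix}\gamma'&\kappa\\ \kappa^*&\gamma\end{pmatrix},\quad
(\gamma,\gamma',\kappa)=\frac{M_1}{16\pi}\,(h^\dagger h,\;h'^\dagger h',\;h^\dagger h'). \tag{4}$$
We write $\Gamma=\gamma+\gamma'$, $\Delta=\gamma-\gamma'$, $\kappa_x=2\,{\rm Re}\,\kappa$ and $\kappa_y=-2\,{\rm Im}\,\kappa$.

We work at leading order in $1/z$, where $z=M_1/T$, so that spin is a spectator. The pair is described by a $2\times2$ matrix $\rho$ of number densities. Its total equilibrium density is $n=2z^2{\cal K}_2(z)T^3/\pi^2$, where ${\cal K}_i$ are modified Bessel functions.

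The $Z'$ acts on $\rho$ in two ways. First, a slow $\Psi$ scatters on a Weyl fermion of charge $q_f$ and momentum $k$ with cross section $q^2q_f^2k^2/(2\pi v'^4)$. The amplitude changes sign for $\bar\Psi$, so each collision acts on $\rho$ as $\sigma_z$. The axial coupling does not distinguish $\Psi$ from $\bar\Psi$ at this order. We sum over fermions and antifermions, using
$$\int\frac{d^3k}{(2\pi)^3}\,k^2f(1-f)=\frac{7\pi^2T^5}{60}$$
for the Fermi distribution $f$, and call the resulting collision rate $D/2$.

Second, the pair annihilates in the spin-triplet $s$ wave. This state is antisymmetric in $(\Psi,\bar\Psi)$, so its weight is $\det\rho$. The two rates are
$$D=\frac{7\pi}{30}\frac{T^5}{\Lambda^4},\qquad
A\equiv n\,\langle\sigma v\rangle=\frac{nM_1^2}{2\pi\Lambda^4}\Big(1-\frac{4M_1^2}{M_{Z'}^2}\Big)^{-2}. \tag{5}$$

The heavier pairs equilibrate the lepton flavors, as we check in section III. There is therefore a single variable $\xi=\xi_\ell+\xi_\phi$, where $\xi_X$ is the chemical potential of $X$ divided by $T$. With the collision terms in the standard form [17,18],
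$$\begin{aligned}\dot\rho+3H\rho={}&-\frac{i\mu_{11}}2[\sigma_x,\rho]-\frac12\sum_\pm\Big\{\Gamma_\pm,\rho-\frac n2e^{\pm\xi}\Big\}\\&+\frac D2(\sigma_z\rho\sigma_z-\rho)-\langle\sigma v\rangle\Big(\det\rho-\frac{n^2}4\Big),\end{aligned} \tag{6}$$
where $H=1.66\sqrt{g_*}\,T^2/M_{Pl}$ and $g_*=106.75$.

Put $\rho=\frac n2(1+\delta+\vec P\cdot\vec\sigma)$ and $\Gamma_\perp=\Gamma+D$. The departure from equilibrium is driven by
$$r=-\frac{d\ln(n/s)}{dt}=Hz\,\frac{{\cal K}_1(z)}{{\cal K}_2(z)},$$
where $s$ is the entropy density. For $\Gamma\gg r$, the quantities $\delta$ and $\vec P$ are small and take their stationary values, up to relative corrections of order $r/\Gamma$. The four components of Eq. (6) become
$$\begin{aligned}
r&=(\Gamma+A)\delta+\kappa_xP_x+\kappa_yP_y, & \Gamma_\perp P_x&=-\kappa_x\delta,\\
\Gamma P_z&=\mu_{11}P_y+\Delta\,\xi, & \Gamma_\perp P_y&=-\kappa_y\delta-\mu_{11}P_z .
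\end{aligned} \tag{7}$$

Decays and inverse decays feed lepton number into the plasma at the rate $n(\Delta P_z-\Gamma\xi)$. By Eq. (6), the number $nP_z$ stored in the pair changes at the rate $n(-\Gamma P_z+\mu_{11}P_y+\Delta\xi)$. The total $Y_{L-B}$, including the pair, therefore obeys
$$s\,\dot Y_{L-B}=n\left[\mu_{11}P_y-2\gamma'(P_z+\xi)\right]. \tag{8}$$
With $\Omega^2=\mu_{11}^2+\Gamma\Gamma_\perp$, the second line of Eq. (7) gives $P_y=-(\Gamma\kappa_y\delta+\mu_{11}\Delta\xi)/\Omega^2$. Substitution yields
$$s\,\dot Y_{L-B}=n\,(C\delta-W\xi),\qquad r=R\delta+C\xi, \tag{9}$$
where the CP source, the washout and the relaxation rate are
$$C=\frac{2\mu_{11}\Delta\,{\rm Im}\,\kappa}{\Omega^2},\quad
W=\frac1\Gamma\Big(4\gamma\gamma'+\frac{\mu_{11}^2\Delta^2}{\Omega^2}\Big),\quad
R=\Gamma+A-\frac{\kappa_x^2}{\Gamma_\perp}-\frac{\Gamma\kappa_y^2}{\Omega^2}. \tag{10}$$

Equilibrium of the sphalerons and SM Yukawa interactions, together with hypercharge neutrality, gives $\xi_\phi=\frac47\xi_\ell$, $n_B=-\frac23\xi_\ell T^3$ and $n_L=\frac{17}{14}\xi_\ell T^3$ [20]. Since $n\ll T^3$, the pair stores a negligible share of the asymmetry, and
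$$sY_{L-B}=\tfrac{79}{66}\,\xi T^3,\qquad Y_B=-\tfrac{14}{33}\,\xi\,T^3/s=-9.06\times10^{-3}\,\xi. \tag{11}$$
Eliminating $\delta$ from Eq. (9), we find
$$\dot\xi=-w\,(\xi-\xi_*),\qquad w=\frac{66}{79}\frac{n}{T^3}\Big(W+\frac{C^2}R\Big),\qquad \xi_*=\frac{C\,r}{WR+C^2}. \tag{12}$$
The solution is
$$\xi(t)=\xi(t_0)\,e^{-\int_{t_0}^tw}+\int_{t_0}^tdt'\,w(t')\,\xi_*(t')\,e^{-\int_{t'}^tw}. \tag{13}$$
It is to be evaluated at sphaleron freeze-out, $T_*\simeq130$ GeV [21]. Equation (1) requires $\xi=-9.6\times10^{-9}$.

Two inequalities control this solution. Let $u=\Gamma/\Gamma_\perp$. The Schwarz inequality gives $|\kappa|^2\le\gamma\gamma'$. Applying the inequality of arithmetic and geometric means to $W$, we get $\Gamma W\ge4|\kappa|\mu_{11}|\Delta|/\Omega\ge2\Omega|C|$. Since $\Omega^2\ge\Gamma\Gamma_\perp$,
$$|C|/W\le\tfrac12\sqrt u . \tag{14}$$
Also $\kappa_x^2+\kappa_y^2\le4\gamma\gamma'\le\Gamma^2$, so that
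$$R\ge A+\Gamma-\Gamma^2/\Gamma_\perp=A+uD. \tag{15}$$

For $\gamma'\ll\gamma$ there are three regimes.

1. If $\Gamma\gg\mu_{11},D$, then $W\simeq4\gamma'+\mu_{11}^2/\Gamma$, which is the suppressed washout of Ref. [15]. However, $R\simeq\Gamma$, and Eq. (14) gives $|\xi_*|\lesssim r/2\Gamma$. For $M_1=1.3$ TeV this is $4\times10^{-15}/|y_1|^2$ at $T_*$. A strongly coupled pair therefore cannot produce the BAU, whatever its Majorana masses.
2. If $\mu_{11}^2\gg\Gamma\Gamma_\perp$, then $W\simeq\Gamma$ and $C/\Gamma\simeq2\,{\rm Im}\,\kappa/\mu_{11}$. This agrees with the usual self-energy asymmetry [22] of two Majorana neutrinos with couplings $(h+h')/\sqrt2$ and $i(h-h')/\sqrt2$.
3. If $D\gg\Gamma$, the maximum of $|C|$ moves from $\mu_{11}=\Gamma$ to $\mu_{11}\simeq\sqrt{\Gamma D}$, and is lowered by a factor $\sqrt{\Gamma/D}$. The vacuum resonance formula does not apply here.

## III. Leptogenesis with a TeV Scale $Z'$

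We first ask how low $v'$ can be. Equations (12), (14) and (15) give
$$|\xi_*|\le\frac{r\sqrt u}{2(A+uD)}\le\frac r{4\sqrt{AD}}. \tag{16}$$
The right-hand side grows with time, and the weight multiplying $\xi_*$ in Eq. (13) integrates to at most one. The asymmetry generated by the pair therefore satisfies
$$|Y_B|\le9.06\times10^{-3}\,\frac{r}{4\sqrt{AD}}\bigg|_{T_*}. \tag{17}$$
This bound involves no Yukawa coupling and no Majorana mass.

For $M_1=1.3$ TeV we have $r=2.06\times10^{-13}$ GeV, $A\Lambda^4\ge2.58\times10^8\ {\rm GeV}^5$ and $D\Lambda^4=2.72\times10^{10}\ {\rm GeV}^5$. Equation (1) then requires
$$\Lambda\gtrsim4.7\ {\rm TeV},\quad\text{that is,}\quad v'\gtrsim13\ {\rm TeV}\ \ ({\rm A}),\qquad v'\gtrsim6\ {\rm TeV}\ \ ({\rm B}). \tag{18}$$
For $M_1=1$ TeV the bound becomes $\Lambda\gtrsim6.1$ TeV.

The bound (17) is optimal. All the inequalities approach equality when $h'=-i\sqrt{\gamma'/\gamma}\,h$, $\gamma'\ll\gamma\simeq A\ll D$, $\mu_{11}^2=4\gamma'D$ and $w\gg r$. At $\Lambda=4.7$ TeV these conditions are met by $\gamma\simeq5\times10^{-7}$ GeV and $\gamma'\simeq10^{-9}$ GeV. Such a point needs a per-mille cancellation in the light neutrino masses, so we now give one that needs none.

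We take
$$\begin{gathered}
(M_1,M_2,M_3)=(1.3,\,3,\,5)\ {\rm TeV},\qquad (|y_1|,|y_2|,|y_3|)=(1.5\times10^{-5},\,0.2,\,1),\\
\mu_{11}=30\ {\rm eV},\qquad\mu_{12}=0,\qquad\mu_{13}=i\,x\times100\ {\rm keV},\\
M_{Z'}=6\ {\rm TeV},\qquad\Lambda=21.9\ {\rm TeV},
\end{gathered} \tag{19}$$
with $y_1=1.5\times10^{-5}\,y_3$ and $x$ positive and of order one. This means $v'=60$ TeV and $g_{BL}=0.1$ in model A, or $v'=29$ TeV and $g_{BL}=0.2$ in model B. The $Z'$ lies above the dilepton limits of about 5 TeV quoted in Refs. [10,12].

Equations (3) and (4) give
$$\gamma=5.82\times10^{-9}\ {\rm GeV},\quad \gamma'=1.2\times10^{-14}x^2\ {\rm GeV},\quad {\rm Im}\,\kappa=-8.32\times10^{-12}x\ {\rm GeV}.$$
Thus $r/\Gamma<10^{-4}$, the terms $4\gamma'$ and $C^2/R$ are negligible compared with $W$, and Eq. (12) reduces to
$$\xi_*=\frac{2\,{\rm Im}\,\kappa}{\mu_{11}}\,\frac r{\gamma+A},\qquad
w=\frac{66}{79}\frac n{T^3}\,\frac{\gamma\,\mu_{11}^2}{\mu_{11}^2+\gamma(\gamma+D)}. \tag{20}$$
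These expressions are evaluated below, with rates in GeV. Sphaleron freeze-out occurs at $z=10$.

| $z$ | $10^{13}r$ | $10^9A$ | $10^7D$ | $w/H$ | $-10^8\,\xi_*/x$ |
|---|---|---|---|---|---|
| 8 | 2.49 | 18.3 | 3.60 | 93 | 0.57 |
| 9 | 2.26 | 5.50 | 2.00 | 73 | 1.11 |
| 9.5 | 2.15 | 3.05 | 1.53 | 61 | 1.35 |
| 10 | 2.06 | 1.70 | 1.18 | 49 | 1.52 |

Since $w/H\ge49$ on this interval and $dt=dz/(Hz)$, any asymmetry present at $z=8$ is reduced by more than $e^{-10}$. The result is thus independent of the initial conditions.

The function $\xi_*$ is negative and its modulus increases with $z$, so its last value bounds the integral in Eq. (13) from above. Keeping only $9.5<z<10$ bounds it from below by $1.35\times10^{-8}x\,(1-0.95^{49})=1.24\times10^{-8}x$. Hence
$$1.1\times10^{-10}\,x\;\le\;Y_B\;\le\;1.4\times10^{-10}\,x . \tag{21}$$
The observed BAU, with the correct sign, is obtained for $|\mu_{13}|\simeq70$ keV.

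We next fit the light neutrino masses,
$$m_\nu=\theta\mu\theta^T,\qquad\theta_{\alpha k}=v\,y_{\alpha k}/M_k,\qquad v=174\ {\rm GeV}.$$
Take normal ordering, $m_\nu=U\,{\rm diag}(0,m_2,m_3)\,U^T$, and let $y_2$ and $y_3$ point along the unit vectors
$$e_2\propto(0,\,U^*_{\tau1},\,-U^*_{\mu1}),\qquad e_3\propto(U^*_{\tau1},\,0,\,-U^*_{e1}). \tag{22}$$
These span the plane orthogonal to the first column of $U$, which is the range of $m_\nu$. Hence $m_\nu=\sum_{j,k=2,3}c_{jk}\,e_je_k^T$ for a unique symmetric matrix $c$, and the oscillation data give $|c_{jk}|\lesssim0.1$ eV. With $\theta_k=v|y_k|/M_k$, the fit is achieved for any values of the phases by
$$\mu_{22}=\frac{c_{22}}{\theta_2^2},\qquad\mu_{23}=\frac{c_{23}}{\theta_2\theta_3},\qquad
\mu_{33}=\frac{c_{33}-2\theta_1\theta_3\mu_{13}-\theta_1^2\mu_{11}}{\theta_3^2}. \tag{23}$$
These entries are at most about 1 keV. The term that accompanies the BAU is $2\theta_1\theta_3|\mu_{13}|\simeq0.01$ eV, so no cancellation is involved.

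The pattern $\mu_{13}\gg\mu_{11}$ is technically natural. If $y_1$, $\mu_{11}$, $\mu_{22}$, $\mu_{23}$ and $\mu_{33}$ vanish, there is an exact lepton number under which the lightest pair has reversed charge, and this symmetry allows $\mu_{13}$. Corrections to $\mu_{11}$ from $\mu_{13}$ are therefore proportional to $|y_1||y_3||\mu_{13}|\simeq1$ eV, well below 30 eV.

The non-unitarity matrix $\eta=\theta\theta^\dagger/2$ satisfies
$$\eta_{ee}<6.1\times10^{-4},\quad\eta_{\mu\mu}<7\times10^{-5},\quad\eta_{\tau\tau}<6.8\times10^{-4},\quad\eta_{e\mu}=0 .$$
The respective 95% CL upper limits are $1.4\times10^{-3}$, $1.4\times10^{-4}$, $8.9\times10^{-4}$ and $1.2\times10^{-5}$ [23]. Muon conversion starts at fourth order in $\theta$. From the $Z$ penguin [24] we estimate a rate in gold of order $10^{-13}$, against the limit $7\times10^{-13}$. This rate scales as $|y_2|^4$, while Eq. (21) does not depend on $y_2$.

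It remains to check our assumptions about the heavier pairs. Their exchange converts lepton flavors at a rate of order $(2|\eta_{\alpha\beta}|/v^2)^2T^5/\pi^3$. For both $e\tau$ and $\mu\tau$ this exceeds $10^{-9}$ GeV, whereas $w\sim10^{-12}$ GeV, so the flavors are in equilibrium. By regime 1, their rate of lepton number violation is $\mu_{kk}^2/\Gamma_k\lesssim10^{-12}$ GeV times a Boltzmann factor below $10^{-6}$, where $\Gamma_k$ is the width of pair $k$. This is negligible compared with $H$.

Equation (21) is a leading-order result. We expect corrections of a few tens of percent from higher orders in $1/z$. Using the broken-phase relations of Ref. [20] would replace $14/33$ in Eq. (11) by $6/11$, an increase of 29%. The Higgs expectation value shifts $\mu_{11}$ by only about 0.01 eV. The $Z'$ forward-scattering potential, of order $10^{-8}$ GeV, is small compared with $D$, and $D$ itself drops out of $\xi_*$ in Eq. (20). These effects do not threaten the conclusion: $Y_B$ is linear in $\mu_{13}$, which can be raised fivefold before its contribution to $m_\nu$ reaches 0.05 eV.

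## IV. Leptogenesis with a Decoupled $Z'$

For $\Lambda\gtrsim3\times10^7$ GeV and a correspondingly heavy $Z'$, both $A$ and $D$ are negligible at $T\lesssim M_1$. The theory is then the pure ISS examined in Refs. [6–8]. In this limit the large hierarchy between $\mu_{13}$ and $\mu_{11}$ can also be removed.

Assume that the $Z'$ thermalized the pair at high temperature, leaving the abundance $Y_0=135\zeta(3)/(2\pi^4g_*)=7.8\times10^{-3}$. Let $K=\gamma/H(T=M_1)$ be below one, and let $\mu_{11}\gg H(T=M_1)$. The pair then consists of two Majorana neutrinos split by much more than their widths. For $y_1$ along $y_3$ and $\mu_{12}=0$, each has the CP asymmetry [22]
$$\epsilon=\frac{2\,{\rm Im}\,\kappa}{\mu_{11}}=-\frac{|y_1||y_3|}{8\pi}\,\frac{M_1M_3}{M_3^2-M_1^2}\,\frac{{\rm Im}\,\mu_{13}}{\mu_{11}}. \tag{24}$$
This does not depend on the overall size of $\mu$, and so it is not suppressed by the light neutrino masses.

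The ordinary Boltzmann equations for the total abundance $Y$ of the pair are
$$\dot Y=-\gamma\frac{{\cal K}_1}{{\cal K}_2}\Big(Y-\frac ns\Big),\qquad
\dot Y_{L-B}=-\epsilon\,\dot Y-w\,Y_{L-B},\qquad w=\frac{66}{79}\frac n{T^3}\,\gamma\frac{{\cal K}_1}{{\cal K}_2}. \tag{25}$$
The total washout exponent is
$$\int_0^\infty w\,dt=\frac{66}{79}\,\frac{2K}{\pi^2}\int_0^\infty z^3{\cal K}_1(z)\,dz=\frac{198}{79\pi}K\simeq0.80\,K .$$
Since $Y$ decreases monotonically, the source has a fixed sign. If the decays end before $T_*$, it follows that $|Y_B|\ge\frac{28}{79}|\epsilon|Y_0e^{-0.8K}$. The definition of $K$ gives $|y_1|=2.66\times10^{-7}(KM_1/{\rm TeV})^{1/2}$. For ${\rm Im}\,\mu_{13}>0$ we therefore obtain
$$Y_B\ge2.9\times10^{-11}\,\sqrt K\,e^{-0.8K}\Big(\frac{M_1}{\rm TeV}\Big)^{1/2}|y_3|\,\frac{M_1M_3}{M_3^2-M_1^2}\,\frac{{\rm Im}\,\mu_{13}}{\mu_{11}}. \tag{26}$$

The asymmetry thus scales as $|y_3|\sqrt{M_1/M_{Pl}}$, whereas that of a strongly coupled pair scales at best as $M_1/M_{Pl}$. For TeV masses it is close to the observed value precisely when $|y_3|$ is of order one.

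As an example, take $(M_1,M_2,M_3)=(3,4,5)$ TeV, $|y_2|=0.2$, $|y_3|=1$ and $K=0.1$, so that $|y_1|=1.5\times10^{-7}$. The decays occur near $z\simeq\sqrt{2/K}\simeq4.5$, long before sphaleron freeze-out at $z=23$. Equation (26) gives
$$Y_B\gtrsim1.4\times10^{-11}\,{\rm Im}\,\mu_{13}/\mu_{11}.$$
A ratio of about six is therefore enough, for instance $\mu_{11}=30$ eV and $|\mu_{13}|\simeq200$ eV. The fit (22)–(23) carries over, and every entry of $\mu$ is now at most of order 1 keV. The heavier pairs have $\mu_{kk}^2/[\Gamma_kH(T=M_k)]<0.03$, so their washout is a correction of a few percent at most.

## V. Conclusion

We have shown that the $B-L$ model with ISS can generate the BAU thermally in standard cosmology, with TeV masses, a Yukawa coupling of order one and no degeneracy between different pairs. The braneworld and the non-thermal production of Refs. [5,12] are not needed. The requirement is a weakly coupled lightest pair, connected to a strongly coupled one by an off-diagonal Majorana mass.

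With a 6 TeV $Z'$, the observed asymmetry follows independently of the initial conditions and is compatible with the neutrino data. Annihilation and decoherence together impose the bound (17). For $M_1=1.3$ TeV it requires $v'\gtrsim13$ TeV with the charges of Ref. [5]. With a decoupled $Z'$ and a thermal initial abundance, a mild ratio of Majorana masses suffices. All results are analytic and of leading order, and a momentum-dependent treatment would refine their normalization.

The first scenario can be tested. Its non-unitarity in the $\tau$ sector is close to the present limit. Moreover, since $\mu_{11}\simeq5\gamma$, the lightest pair oscillates before it decays, so that $Z'\to\Psi\bar\Psi$ gives same-sign dileptons.

## References

[1] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D 34 (1986) 1642.

[2] S. Khalil, Phys. Rev. D 82 (2010) 077702.

[3] Planck Collaboration, Astron. Astrophys. 641 (2020) A6.

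[4] M. Fukugita and T. Yanagida, Phys. Lett. B 174 (1986) 45.

[5] W. Abdallah, D. Delepine and S. Khalil, *TeV Scale Leptogenesis in B−L Model with Alternative Cosmologies*, arXiv preprint (May 2012).

[6] M. J. Dolan, T. P. Dutka and R. R. Volkas, arXiv:1802.08373.

[7] K. Agashe, P. Du, M. Ekhterachian, C. S. Fong, S. Hong and L. Vecchi, arXiv:1812.08204.

[8] A. Mukherjee and A. K. Saha, arXiv:2307.14405.

[9] Y. Shao and Z.-h. Zhao, arXiv:2504.19697; Y. Shao, Z.-h. Zhao and Y.-F. Duan, arXiv:2603.21182.

[10] X.-Q. Li, H. Roy, T. Srivastava, Y.-D. Yang and X.-B. Yuan, arXiv:2606.11517.

[11] X. Zhang and Y. Reyimuaji, arXiv:2603.19104; Q. Yan, Y. Reyimuaji and X. Zhang, arXiv:2609.26027.

[12] D. Delepine and S. Khalil, arXiv:2601.05186.

[13] S. Blanchet, P. S. B. Dev and R. N. Mohapatra, arXiv:1010.1471.

[14] M. Aoki, N. Haba and R. Takahashi, arXiv:1506.06946.

[15] S. Blanchet, T. Hambye and F.-X. Josse-Michaux, arXiv:0912.3153.

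[16] A. Pilaftsis and T. E. J. Underwood, hep-ph/0506107; M. Drewes, Y. Georis and J. Klarić, arXiv:2106.16226.

[17] S. Tulin, H.-B. Yu and K. M. Zurek, arXiv:1202.0283.

[18] S. Ipek and J. March-Russell, arXiv:1604.00009.

[19] S. Blanchet, Z. Chacko, S. S. Granor and R. N. Mohapatra, arXiv:0904.2174; J. Heeck and D. Teresi, arXiv:1609.03594.

[20] J. A. Harvey and M. S. Turner, Phys. Rev. D 42 (1990) 3344.

[21] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[22] L. Covi, E. Roulet and F. Vissani, Phys. Lett. B 384 (1996) 169.

[23] M. Blennow et al., arXiv:2306.01040.

[24] R. Alonso, M. Dhen, M. B. Gavela and T. Hambye, arXiv:1209.2679.
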